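\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\bd}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the vanishing theorem for $Z(q)$-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chakrabarti, Harrington and Raich proved that the $L^2$-cohomology of a
$Z(q)$-domain vanishes in degree $(p,q)$ if there is a weight whose complex
Hessian has enough eigenvalues of one sign, and shares that sign with the Levi
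form along a continuous subbundle. We give a short proof, based on an explicit
formula that merges the weight and the defining function into one function.
The proof does not use the continuity of the subbundle, so this hypothesis can
be dropped in every degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Vanishing of $L^2$-cohomology}
In this paper we give a short proof of the main theorem of \cite{CHR24}, a
metric-independent criterion for solving the $\dbar$-equation in $L^2$.
Throughout, $\Om$ is a relatively compact domain with smooth boundary in a
complex manifold $M$ of dimension $n$, and $1\le q\le n-1$.

Andreotti and Grauert \cite{AG62} showed that Dolbeault cohomology vanishes in
degree $(p,q)$ when there is an exhaustion function whose complex Hessian has
$n-q+1$ positive eigenvalues everywhere. The corresponding boundary condition
is $Z(q)$, which asks that the Levi form have at least $n-q$ positive or at
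least $q+1$ negative eigenvalues at each boundary point. It implies that
$H^{p,q}_{L^2}(\Om)$ has finite dimension \cite{Hor65,FK72}. To make this space
vanish, one introduces a weight.

The weighted $L^2$-estimates involve sums of $q$ eigenvalues, and these depend
on the metric. For one Hermitian form, it has been known since Andreotti and
Vesentini \cite{AV65} how to choose a metric that makes the sums positive. On a
domain with boundary there are two forms, the Levi form and the Hessian of the
weight. If one of them is positive semidefinite, the metric need only be
adapted to the other; see for instance \cite[\S3]{BT20} and
\cite[Theorem~1.3(b)]{LMW25}. The difficulty addressed in \cite{CHR24} is that
both may be indefinite.

\subsection{Results}
We write $\cH_\vp$ for the complex Hessian of a real function $\vp$. The
theorem to be proved is \cite[Theorem~1.4]{CHR24}.

\begin{thm}[Chakrabarti--Harrington--Raich]\label{thm-main}
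Let $\vp$ be a smooth real function near $\Omb$ satisfying one of the
following two sets of conditions.
\begin{itemize}
\item[$(+)$] The Levi form and $\cH_\vp$ are positive definite on a common
continuous subbundle of $T^{1,0}(\bd\Om)$ of rank $n-q$, and $\cH_\vp$ has at
least $n-q+1$ positive eigenvalues throughout $\Omb$.
\item[$(-)$] The Levi form and $\cH_\vp$ are negative definite on a common
continuous subbundle of $T^{1,0}(\bd\Om)$ of rank $q+1$, the form $\cH_\vp$ has
at least $q+1$ negative eigenvalues throughout $\Omb$, and $\cH_\vp$ is
nondegenerate on $T^{1,0}(\bd\Om)$.
\end{itemize}
Then $H^{p,q}_{L^2}(\Om)=0$ for $0\le p\le n$.
\end{thm}

By looking at a minimum point of $\vp$, we will see in
Section~\ref{sec-negative} that $(-)$ never holds. In case $(+)$ we prove more,
since the common positive subspaces may depend on the point in an arbitrary
way. This was obtained for $q=n-1$ in \cite[Theorem~1.5]{CHR24}, and the other
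degrees were left open \cite[\S8.1]{CHR24}.

\begin{thm}\label{thm-pointwise}
Let $\vp$ be a smooth real function near $\Omb$ such that
\begin{enumerate}
\item for each $x\in\bd\Om$, the Levi form and $\cH_\vp$ are both positive
definite on some subspace $V_x\subset T^{1,0}_x(\bd\Om)$ of dimension $n-q$, and
\item $\cH_\vp$ has at least $n-q+1$ positive eigenvalues throughout $\Omb$.
\end{enumerate}
Then $H^{p,q}_{L^2}(\Om)=0$ for $0\le p\le n$.
\end{thm}

The idea is to reduce the two forms to one before choosing a metric. After
subtracting a constant we may assume that $\vp<0$ on $\Omb$.

\begin{prop}\label{prop-defining}
Let $\vp$ satisfy the hypotheses of Theorem~\ref{thm-pointwise} and be negative
on $\Omb$, and let $\rho$ be a defining function of $\Om$. Then for all large
$K$,
\[
\psi=(1-e^{K\rho})\,\vp
\]
is a defining function of $\Om$ whose complex Hessian has at least $n-q+1$
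positive eigenvalues throughout $\Omb$.
\end{prop}

We use $\psi$ both as the weight and as the defining function. The interior and
boundary terms of the Morrey--Kohn--H\"ormander inequality then involve the
same form $\cH_\psi$, and a single matrix exponential gives a metric that makes
both positive. That inequality and its accompanying density lemma are the only
analytic results we quote. They hold with no convexity assumption, and are also
the starting point of \cite{CHR24}.

This reduction removes the need for the main constructions of \cite{CHR24}: the
boundary metrics adapted to two forms (\S6 there), the adjustment in the normal
direction (\S7), and the inductive extension of the metric to the interior by
spectral projections (\S4). The second integral identity of \S3 there, used for
case $(-)$, is not needed either.

The ingredients have precedents. Passing from $\rho$ to $e^{K\rho}-1$ is the
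standard way to gain positivity in the normal direction \cite[\S3.4]{CS01}, and
multiplying a defining function by a function of the weight is familiar from
Diederich and Forn\ae ss \cite{DF77}. Estimates on a sublevel set of the weight
go back to H\"ormander \cite[Chapter~III]{Hor65}. The metric of
Section~\ref{sec-metric} is a variant of those of Demailly
\cite[Lemma~IX.3.1]{Dem12} and Yang \cite{Yang19}. What we add is the reduction
in Proposition~\ref{prop-defining} and the observation about $(-)$.

\section{Definitions and preliminaries}

\subsection{Hermitian forms and eigenvalues}
For a Hermitian form $H$ on $T^{1,0}_xM$ we abbreviate $H(X,X)$ to $H(X)$. Given
a Hermitian metric $g$, there is a unique $g$-self-adjoint operator $A$ with
$H(X,Y)=g(AX,Y)$. Its eigenvalues $\lambda_1\le\dots\le\lambda_n$ are the
\emph{eigenvalues of $H$ with respect to $g$}, and they depend continuously on
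$H$ and $g$. The form $H$ has at least $n-q+1$ positive eigenvalues, that is,
$\lambda_q>0$, exactly when it is positive definite on some subspace of
dimension $n-q+1$. This condition is therefore open and independent of $g$, and
it is preserved when a positive semidefinite form is added to $H$.

\subsection{The Levi form}
The complex Hessian of a smooth real function $u$ is
$\cH_u(X,Y)=\partial\dbar u(X,\overline Y)$. A \emph{defining function} is a
smooth real function $\rho$ on a neighborhood of all of $\Omb$ such that
$\Om=\{\rho<0\}$ and $d\rho\neq0$ on $\bd\Om$. The \emph{Levi form} $\cL_\rho$
is the restriction of $\cH_\rho$ to $T^{1,0}(\bd\Om)=\ker\partial\rho$. A change
of defining function multiplies it by a positive function.

\section{A result from \texorpdfstring{$L^2$}{L2}-theory}

\subsection{Weighted \texorpdfstring{$L^2$}{L2} result}
The space $H^{p,q}_{L^2}(\Om)$ is the quotient of the $\dbar$-closed forms in
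$L^2_{p,q}(\Om)$ by those of the form $\dbar u$ with $u\in L^2_{p,q-1}(\Om)$,
where $\dbar$ acts in the sense of distributions. Since $\Omb$ is compact, any
smooth metric and any smooth weight defined near $\Omb$ give the same space.
The following result is classical, and we include its short proof.

\begin{thm}\label{thm-L2}
Let $\psi$ be a defining function and $g$ a smooth Hermitian metric near
$\Omb$. Suppose that at each point of $\Omb$, any $q$ eigenvalues of $\cH_\psi$
with respect to $g$ have sum at least $1$. Then $H^{p,q}_{L^2}(\Om)=0$ for
$0\le p\le n$.
\end{thm}

\subsection{Preliminaries for \texorpdfstring{$L^2$}{L2} methods}
Fix a smooth Hermitian metric $g$ near $\Omb$. For a smooth real function $w$ on
$\Omb$, put $\norm{f}_w^2=\int_\Om|f|^2e^{-w}\,dV$. Let $(\cdot,\cdot)_w$ be the
corresponding inner product and $\dbar^*_w$ the Hilbert space adjoint of
$\dbar$.

Let $L_1,\dots,L_n$ be an orthonormal basis of $T^{1,0}_xM$ with dual basis
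$\omega_1,\dots,\omega_n$. We write a $(p,q)$-form at $x$ as
$f=\sum f_{IJ}\,\omega^I\wedge\bar\omega^J$, summed over increasing
multi-indices, so that $|f|^2=\sum|f_{IJ}|^2$. For a smooth real function $u$,
set
\[
\Theta_u(f)=\sum_{j,k=1}^n\cH_u(L_j,L_k)\,
\langle\iota_{\bar L_j}f,\iota_{\bar L_k}f\rangle,
\]
where $\iota$ denotes contraction. This does not depend on the orthonormal
basis. If the basis diagonalizes $\cH_u$, with eigenvalues $\mu_j$, then
\begin{equation}\label{eq-diagonal}
\Theta_u(f)=\sum_{I,J}\Big(\sum_{j\in J}\mu_j\Big)|f_{IJ}|^2.
\end{equation}

We quote two standard facts from \cite[\S3.1]{Hor65} and \cite[\S5.3]{CS01}.
\begin{itemize}
\item[(A)] \emph{The Morrey--Kohn--H\"ormander inequality.} Let $r$ be a
defining function. There is a constant $C>0$, independent of $w$, such that
\begin{equation}\label{eq-MKH}
\int_\Om\Theta_w(f)\,e^{-w}dV
+\int_{\bd\Om}\Theta_r(f)\,e^{-w}\frac{d\sigma}{|dr|}
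\le C\left(\norm{\dbar f}_w^2+\norm{\dbar^*_wf}_w^2+\norm{f}_w^2\right)
\end{equation}
for all $f\in C^2_{p,q}(\Omb)\cap\Dom(\dbar^*_w)$.
\item[(B)] \emph{The density lemma.} These forms $f$ are dense in
$\Dom(\dbar)\cap\Dom(\dbar^*_w)$ for the norm
$\norm{f}_w+\norm{\dbar f}_w+\norm{\dbar^*_wf}_w$.
\end{itemize}
In these references (A) appears in local form. For $f$ supported in a
coordinate patch it is the identity \cite[(5.3.20)]{CS01}, with the error terms
absorbed by the Cauchy--Schwarz inequality and the remaining nonnegative
gradient term discarded. The normalization $|dr|=1$ made there is immaterial,
because on $\bd\Om$ the quantity $\Theta_r(f)$ involves only $\cL_r$ when
$f\in\Dom(\dbar^*_w)$. For general $f$, apply the local form to $\eta_\nu f$,
where the $\eta_\nu$ are finitely many real cutoff functions with
$\sum\eta_\nu^2=1$ on $\Omb$. The left sides add up exactly, and the commutators
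of $\eta_\nu$ with $\dbar$ and $\dbar^*_w$ are operators of order zero that do
not depend on $w$. See also \cite[Corollary~1.4.22]{MM07} for a global version.

\subsection{The proof of Theorem~\ref{thm-L2}}
By \eqref{eq-diagonal} we have $\Theta_\psi(f)\ge|f|^2$ on $\Omb$. Apply (A) with
$r=\psi$ and $w=2C\psi$. The boundary integral is nonnegative, and the interior
integral is at least $2C\norm{f}_w^2$. Together with (B), this gives
\begin{equation}\label{eq-basic}
\norm{f}_w^2\le\norm{\dbar f}_w^2+\norm{\dbar^*_wf}_w^2
\qquad\text{for all } f\in\Dom(\dbar)\cap\Dom(\dbar^*_w).
\end{equation}

Let $\alpha\in L^2_{p,q}(\Om)$ be $\dbar$-closed. Write a $(p,q)$-form
$f\in\Dom(\dbar^*_w)$ as $f_1+f_2$, with $f_1\in\ker\dbar$ and
$f_2\perp\ker\dbar$. Since $f_2$ is orthogonal to the range of $\dbar$, it lies
in $\ker\dbar^*_w$. Hence \eqref{eq-basic} applies to $f_1$, and
\[
|(f,\alpha)_w|=|(f_1,\alpha)_w|\le\norm{\alpha}_w\norm{\dbar^*_wf}_w .
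\]
By the Hahn--Banach and Riesz theorems, there is $u\in L^2_{p,q-1}(\Om)$ with
$(\dbar^*_wf,u)_w=(f,\alpha)_w$ for all such $f$. As $\dbar$ is closed and
densely defined, $\dbar u=\alpha$. \qed

\section{Constructing the metric}\label{sec-metric}

The next lemma is known; see \cite[Lemma~18]{AV65}, \cite[Lemma~IX.3.1]{Dem12}
and \cite{Yang19}. Like Demailly and Yang, we obtain the new metric by applying
a function to the operator that represents the form.

\begin{lem}\label{lem-metric}
Let $H$ be a smooth Hermitian form on $T^{1,0}M$ near $\Omb$, with at least
$n-q+1$ positive eigenvalues throughout $\Omb$. Then there is a smooth Hermitian
metric $g$ near $\Omb$ such that at each point of $\Omb$, any $q$ eigenvalues of
$H$ with respect to $g$ have sum at least $1$.
\end{lem}

\begin{proof}
Take any smooth Hermitian metric $g_0$, write $H(X,Y)=g_0(AX,Y)$, and let
$\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $A$. The function
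$\lambda_q$ is positive and continuous on $\Omb$. After multiplying $g_0$ by a
small positive constant, we may assume that $\lambda_q\ge q$ on $\Omb$. Set
\[
g(X,Y)=g_0(e^{-A}X,Y).
\]
This is a smooth Hermitian metric, and $H(X,Y)=g(e^AAX,Y)$. The eigenvalues of
$H$ with respect to $g$ are therefore $\lambda_je^{\lambda_j}$. All of them are
at least $-1$, and those with $j\ge q$ are at least $q$. Any $q$ distinct
indices include one with $j\ge q$, so the corresponding sum is at least
$q-(q-1)=1$.
\end{proof}

\section{Constructing the defining function}

\begin{proof}[Proof of Proposition~\ref{prop-defining}]
For $K>0$, the function $\psi$ has the same sign as $\rho$ near $\Omb$, and
$d\psi=K|\vp|\,d\rho$ on $\bd\Om$. So $\psi$ is a defining function. The product
rule gives
\begin{equation}\label{eq-hessian}
\cH_\psi=(1-e^{K\rho})\,\cH_\vp+Ke^{K\rho}R_K,
\end{equation}
where $R_K$ is the Hermitian form
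\[
R_K(X)=|\vp|\,\cH_\rho(X)
-2\re\big(\partial\vp(X)\,\overline{\partial\rho(X)}\big)
+K|\vp|\,|\partial\rho(X)|^2 .
\]
Thus at each point of $\Omb$, the form $\cH_\psi$ is a positive multiple of a
convex combination of $\cH_\vp$ and $R_K$.

\emph{Near the boundary.} Let $U_K$ be the set of $(x,\tau)\in\Omb\times[0,1]$
for which $(1-\tau)\cH_\vp+\tau R_K$ has at least $n-q+1$ positive eigenvalues
at $x$. These sets are relatively open, and they increase with $K$ because $R_K$
does. We claim that they cover $\bd\Om\times[0,1]$.

Let $x\in\bd\Om$. By hypothesis (2), $(x,0)$ lies in every $U_K$. For $\tau>0$,
append to a basis of $V_x$ a vector $Y\in T_x^{1,0}M$ with $\partial\rho(Y)=1$.
Since $\partial\rho$ vanishes on $V_x$, the matrix of $(1-\tau)\cH_\vp+\tau R_K$
on the $(n-q+1)$-dimensional space $V_x\oplus\C Y$ is
\[
\begin{pmatrix}P&b\\ b^*&a+K\tau|\vp(x)|\end{pmatrix},
\]
with $P$, $b$ and $a$ independent of $K$. The block $P$ represents
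$(1-\tau)\cH_\vp+\tau|\vp|\cL_\rho$ on $V_x$, so it is positive definite by
hypothesis (1). The whole matrix is then positive definite as soon as
$a+K\tau|\vp(x)|>b^*P^{-1}b$. This proves the claim.

By compactness, a single $U_{K_0}$ contains $\bd\Om\times[0,1]$. Its complement
in $\Omb\times[0,1]$ is compact, so $\rho\le-\delta$ on the complement for some
$\delta>0$. By \eqref{eq-hessian}, for every $K\ge K_0$ the form $\cH_\psi$ has
at least $n-q+1$ positive eigenvalues on $\Omb\cap\{\rho>-\delta\}$.

\emph{Away from the boundary.} On the compact set $\{\rho\le-\delta\}$, formula
\eqref{eq-hessian} gives $\cH_\psi=\cH_\vp+O(K^2e^{-K\delta})$ uniformly as
$K\to\infty$. With respect to any fixed metric, the eigenvalue $\lambda_q$ of
$\cH_\vp$ has a positive lower bound there, by hypothesis (2). Hence the
eigenvalue $\lambda_q$ of $\cH_\psi$ is positive there for all large $K$.
\end{proof}

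\section{Proof of Theorems~\ref{thm-main} and \ref{thm-pointwise}}

\subsection{Proof of Theorem~\ref{thm-pointwise}}
Subtract a constant so that $\vp<0$ on $\Omb$, and let $\psi$ be given by
Proposition~\ref{prop-defining}. Apply Lemma~\ref{lem-metric} to $H=\cH_\psi$,
and then apply Theorem~\ref{thm-L2}. \qed

\subsection{Proof of Theorem~\ref{thm-main}}\label{sec-negative}
Case $(+)$ is contained in Theorem~\ref{thm-pointwise}. It remains to show that
$(-)$ is impossible.

Suppose that $(-)$ holds, and let $x$ be a point where $\vp$ attains its minimum
over $\Omb$. At an interior minimum $\cH_\vp$ would be positive semidefinite, so
$x\in\bd\Om$. At $x$, the tangential derivatives of $\vp$ vanish and its inward
derivatives are nonnegative. Hence, if $\rho$ is a defining function,
$d\vp(x)=-c\,d\rho(x)$ for some $c\ge0$.

The function $u=\vp+c\rho$ has a critical point at $x$. Its real Hessian at $x$
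therefore satisfies $D^2u(v,v)=(u\circ\gamma)''(0)$ for every smooth curve
$\gamma$ with $\gamma(0)=x$ and $\gamma'(0)=v$. If $v$ is tangent to $\bd\Om$, we
may take $\gamma$ in $\bd\Om$, where $u=\vp\ge\vp(x)$. Thus $D^2u(v,v)\ge0$.

Let $J$ be the complex structure. Every $X\in T^{1,0}_x(\bd\Om)$ has the form
$\frac12(v-iJv)$ with both $v$ and $Jv$ tangent to $\bd\Om$, and so
\[
\cH_\vp(X)+c\,\cL_\rho(X)=\cH_u(X)
=\tfrac14\left(D^2u(v,v)+D^2u(Jv,Jv)\right)\ge0 .
\]
But the left side is negative for every nonzero $X$ in the fiber at $x$ of the
subbundle in $(-)$. This is a contradiction. \qed

\section{Examples}

\subsection{Domains}
Suppose that $\Om$ has a defining function $\psi$ whose complex Hessian has at
least $n-q+1$ positive eigenvalues throughout $\Omb$. A subspace of $T^{1,0}_xM$
of dimension $n-q+1$ meets the hyperplane $T^{1,0}_x(\bd\Om)$ in dimension at
least $n-q$, so $\vp=\psi$ satisfies the hypotheses of
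Theorem~\ref{thm-pointwise}. By Proposition~\ref{prop-defining}, these are
exactly the domains to which that theorem applies.

\subsection{Absence of a continuous subbundle}
For a given $q<n-1$, the hypotheses of Theorem~\ref{thm-pointwise} can hold even
though no weight satisfies $(+)$. This already happens for the unit ball in
$\C^5$ with $q=2$, where the vanishing itself is of course classical. The weight
$\vp=|z|^2$ satisfies the hypotheses of Theorem~\ref{thm-pointwise}. If
$T^{1,0}(S^9)$ had a continuous subbundle of rank $3$, its orthogonal complement
would be a complex line bundle, which is trivial because
$H^2(S^9,\mathbb Z)=0$. The real and imaginary parts of a nowhere vanishing
section would be two pointwise independent tangent vector fields on $S^9$, and
no such pair exists \cite{Ad62}.

\end{document}
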